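\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
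\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ann}{ann}

\begin{document}
\baselineskip=15pt

\title[Linkage over arbitrary local rings]{Linkage of modules and Serre's conditions over arbitrary local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linkage of modules, attached prime, local cohomology, Cousin complex, quasi-Gorenstein ring}

\begin{abstract}
We determine, for an arbitrary Noetherian local ring, exactly when the $(S_n)$ locus of every horizontally linked module is governed by the attached primes of the local cohomology of its linked module. On the whole spectrum, and in dimension at least two, this happens if and only if the completion is quasi-Gorenstein and satisfies $(S_{n+1})$. We also prove a version, twisted by the canonical module, which needs no Gorenstein or Cohen-Macaulay hypothesis, and we settle the corresponding question for ideals.
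\end{abstract}
\maketitle

\section{Introduction}
Proper ideals $I$ and $J$ of a local ring $(R,\fm)$ are linked by a regular sequence $\alpha$ if $I=(\alpha):J$ and $J=(\alpha):I$. When $R$ is Gorenstein, Peskine and Szpiro \cite{PS} proved that $R/I$ and $R/J$ are Cohen-Macaulay together. Schenzel \cite[Theorem 4.1]{Sc} refined this: $R/I$ satisfies Serre's condition $(S_n)$ exactly when $\hh^i_\fm(R/J)=0$ for $\dim R/J-n<i<\dim R/J$.

Martsinkovsky and Strooker \cite{MS} extended linkage to modules by means of the operator $\lambda=\Omega\Tr$. Dibaei and Sadeghi \cite[Theorem 4.2]{DS} proved Schenzel's theorem for horizontally linked modules of finite Gorenstein dimension over Cohen-Macaulay rings, and Sadeghi then found a form of it that applies to a part of the spectrum. Let $d=\dim R$, let $X\subseteq\Spec R$ be stable under generalization, and let $M$ be horizontally linked. Write $\tS_n(M)$ for the locus where $M$ satisfies Serre's condition (see \ref{serre}). The main theorem of \cite{Sa}, its Theorem 3.3, is the equivalence
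\begin{equation}\tag{$*$}\label{star}
X\subseteq\tS_n(M)\iff \Att_R(\hh^i_\fm(\lambda M))\cap X=\emptyset\ \text{ for } d-n<i<d.
\end{equation}
It has four hypotheses: $R$ is formally equidimensional, $R$ is a homomorphic image of a Cohen-Macaulay ring, $R$ is Cohen-Macaulay on $X$, and $M$ has finite Gorenstein dimension on $X$. An analogue for linkage by reflexive morphisms is given in \cite[Theorem 4.11]{DDS}. As far as we know, all earlier results of this kind require $R$ to be Cohen-Macaulay on $X$.

Our first result replaces the four hypotheses by a single one, namely that $R$ itself satisfies the right side of \eqref{star}. Let $K$ be the canonical module of the completion $\hR$, and let $KM$ be the quotient of $K\otimes_RM$ by its largest $\hR$--submodule of dimension less than $d$. We write $\cH^i(-)$ for the cohomology of the Cousin complex. Throughout, $n\geq2$; for $n=1$ both sides of \eqref{star} always hold.\\

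\textbf{Theorem A.}
{\it Let $R$ be any local ring such that $\Att_R(\hh^i_\fm(R))\cap X=\emptyset$ for $d-n<i<d$, and let $M$ be horizontally linked. Then
$$\Att_R(\hh^{d-j}_\fm(\lambda M))\cap X=\Ass_R(\cH^{j-1}(KM))\cap X\quad\text{for }0<j<n.$$
All these sets are empty if and only if $KM$ satisfies $(S_n)$ at the primes of $\hR$ lying over $X$.}\\

Theorem A contains Sadeghi's theorem (Corollary \ref{old}). Over a Cohen-Macaulay ring its hypothesis is automatic, and it gives all attached primes of all lower local cohomology modules of $\lambda M$. Only some of these are described in \cite[Theorem 3.12 and Corollary 3.13]{Sa}. The idea of twisting by the canonical module comes from earlier work. It appears in \cite{DGHS}, in \cite[Corollary 2.8]{DS1} for Cohen-Macaulay rings over which $M\otimes_R\omega_R$ satisfies $(S_1)$, and in \cite[Theorem 4.1]{Sa} for generically Gorenstein rings.

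We next ask when \eqref{star} itself holds for all $M$. By \cite[Theorem A]{Sa} it does if $R$ is Cohen-Macaulay and $X$ is an open subset of the Gorenstein locus. Theorem \ref{main} gives a necessary and sufficient condition for every local ring, every $X$ and every $n$. In the setting of \cite{Sa} it reads as follows.\\

\textbf{Theorem B.}
{\it Let $R$ be formally equidimensional and a homomorphic image of a Cohen-Macaulay ring. Then \eqref{star} holds for every horizontally linked module if and only if $R_\fp$ satisfies $(S_{n+1})$ for all $\fp\in X$ and is quasi-Gorenstein for all $\fp\in X$ of height at least two.}\\

For $X=\Spec R$ and $d\geq2$, the answer for an arbitrary local ring is that $\hR$ is quasi-Gorenstein and satisfies $(S_{n+1})$. This forces $R$ to be Gorenstein when $d\leq2n$. In every larger dimension it is satisfied by normal domains which are not Cohen-Macaulay (Corollary \ref{global} and Example \ref{segre}). A similar answer holds in the original setting of ideals (see Theorem \ref{ideals} for arbitrary local rings).\\

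\textbf{Theorem C.}
{\it Let $R$ be a homomorphic image of a Cohen-Macaulay ring and let $2\leq g\leq\min\{\depth R,d-2\}$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For all ideals $I,J$ linked by a regular sequence $\alpha$ of length $g$, the $R/(\alpha)$--module $R/I$ satisfies $\tS_n$ if and only if $\hh^i_\fm(R/J)=0$ for $d-g-n<i<d-g$.
\item $R$ is quasi-Gorenstein and satisfies $(S_{n+g+1})$.
\end{enumerate}}

\medskip
Section 2 fixes notation and states the results we quote. Theorems A, B and C are proved in Sections 3, 4 and 5, respectively.

\section{Notation and preliminary results}
In what follows $(R,\fm,k)$ is a commutative Noetherian local ring of dimension $d$, $n\geq2$ is an integer, and $X\subseteq\Spec R$ is stable under generalization. We denote by $\hX$ the set of primes of $\hR$ lying over $X$, and by $\kappa(\fp)$ the residue field of $R_\fp$. The letters $L,M,N,Y$ stand for finitely generated $R$--modules. The zero module has infinite depth.

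\begin{chunk}\label{link}\textbf{Linkage of modules.} (\cite{MS})
Put $(-)^*=\Hom_R(-,R)$. If $F_1\to F_0\to M\to0$ is a minimal free presentation, then $\Tr M$ is the cokernel and $\lambda M$ is the image of $F_0^*\to F_1^*$. Thus there are exact sequences
$$0\to M^*\to F_0^*\to\lambda M\to0,\qquad 0\to\lambda M\to F_1^*\to\Tr M\to0.$$
The module $M$ is \emph{horizontally linked} if $M\cong\lambda^2M$. This holds if and only if $M$ is stable (has no nonzero free summand) and is a syzygy module (embeds in a free module). Every $M$ is the direct sum of a free module and a stable module $M'$, its \emph{stable part}, and $\lambda M\cong\lambda M'$. Up to free summands, $\lambda$ commutes with localization. If $I$ and $J$ are linked by $\alpha$, then over $R/(\alpha)$ the module $R/I$ is horizontally linked and $\lambda(R/I)\cong R/J$.
\end{chunk}

\begin{chunk}\label{serre}\textbf{Serre's conditions.}
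The module $M$ satisfies $(S_n)$ if $\depth M_\fp\geq\min\{n,\dim M_\fp\}$ for all $\fp$. It satisfies $\tS_n$ if $\depth M_\fp\geq\min\{n,\depth R_\fp\}$ for all $\fp$. We set $\tS_n(M)=\{\fp\mid M_\fp\text{ satisfies }\tS_n\}$. An $n$th syzygy satisfies $\tS_n$.

We use the following case of a theorem of Auslander and Bridger \cite{AB} (see \cite[Proposition 2.4]{DS1}). If $R_\fq$ is Gorenstein whenever $\depth R_\fq<n$, then a syzygy module $M$ satisfies $\tS_n$ if and only if $\Ext^j_R(\lambda M,R)=0$ for $0<j<n$.
\end{chunk}

\begin{chunk}\label{dual}\textbf{Local duality and attached primes.} (\cite{BS})
For $\fp\in\Spec R$ and $P\in\Spec\hR$ put $c(\fp)=d-\dim R/\fp$ and $c(P)=d-\dim\hR/P$. Note that $c(\fp)\geq\hgt\fp\geq\depth R_\fp$. Let $D$ be the dualizing complex of $\hR$ with $D^j=\bigoplus_{c(P)=j}\E_{\hR}(\hR/P)$. Its terms are injective over $R$, because $\hR$ is flat. Set
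$$\Delta^j(N)=\hh^j(\Hom_R(N,D)),\qquad K=\Delta^0(R).$$
These are finitely generated $\hR$--modules. By local duality, the Matlis dual of $\Delta^j(N)_P$ over $\hR_P$ is $\hh^{c(P)-j}_{P}(\widehat N_P)$. Moreover,
$$\Att_R(\hh^{d-j}_\fm(N))=\Ass_R(\Delta^j(N))=\{P\cap R\mid P\in\Ass_{\hR}(\Delta^j(N))\}.$$
We say that $N$ \emph{satisfies $(V_n)$ on $X$} if $\Att_R(\hh^i_\fm(N))\cap X=\emptyset$ for $d-n<i<d$. Since $\hX$ is stable under generalization, this is equivalent to
$$\Delta^j(N)_P=0\quad\text{for all }P\in\hX\text{ and }0<j<n.$$
We omit ``on $X$'' when $X=\Spec R$. The condition then says that $\hh^i_\fm(N)=0$ for $d-n<i<d$.
\end{chunk}

\begin{chunk}\label{cousin}\textbf{Cousin complexes.} (\cite{Sh})
Let $W$ be a finitely generated $\hR$--module with $c(Q)=0$ for all $Q\in\Ass W$. Then $\dim W_P=c(P)$ for $P\in\Supp W$. The Cousin complex of $W$ is defined by $C^{-2}=0$, $C^{-1}=W$ and
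$$C^i=\bigoplus_{c(Q)=i}\big(\coker(C^{i-2}\to C^{i-1})\big)_Q,$$
with the localization maps as differentials. It commutes with localization. We denote its cohomology by $\cH^i(W)$; here $\cH^{-1}(W)=0$. By \cite[Example 4.4]{SS}, $W_P$ satisfies $(S_n)$ if and only if $\cH^i(W)_P=0$ for all $i\leq n-2$.
\end{chunk}

\begin{chunk}\label{qg}\textbf{Quasi-Gorenstein rings.}
The ring $R$ is \emph{quasi-Gorenstein} if $K\cong\hR$. By Aoyama's theorem \cite[Theorem 3]{Ao}, this holds as soon as $\pd_{\hR}K<\infty$, or equivalently $\hh^d_\fm(R)$ has finite injective dimension. A quasi-Gorenstein ring has no embedded primes. By Schenzel \cite[Theorem 1.14]{Sc2}, it satisfies $(V_n)$ if and only if $\hR$ satisfies $(S_{n+1})$. If $R$ is a homomorphic image of a Cohen-Macaulay ring, then its formal fibres are Cohen-Macaulay, so $R$ and $\hR$ satisfy the same Serre conditions.
\end{chunk}

The hypothesis of the next lemma is empty when $l=1$.

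\begin{lem}\label{spec}
Let $P\in\Spec\hR$ and $l\geq1$. Assume that $\Delta^j(R)_P=0$ for $0<j<l$. The following hold for every $N$.
\begin{enumerate}[\rm(i)]
\item $\Ext^j_R(N,K)_P\cong\Delta^j(N)_P$ for $j<l$, and there is an exact sequence
$$0\to\Ext^l_R(N,K)_P\to\Delta^l(N)_P\to\Hom_R(N,\Delta^l(R))_P\to\Ext^{l+1}_R(N,K)_P.$$
\item $\Ext^j_R(N,K)_P=0$ for $j<\min\{l+1,d-\dim N\}$, and $\depth K_P\geq\min\{l+1,c(P)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), localize the spectral sequence $\Ext^a_R(N,\Delta^b(R))\Rightarrow\Delta^{a+b}(N)$ at $P$. The first claim of (ii) follows from (i), since $\Delta^j(N)=0$ for $j<d-\dim N$. For the second, apply the first to the ring $\hR$ and the module $\hR/P$.
\end{proof}

\section{Linkage, Cousin complexes and attached primes}
We first work with an arbitrary epimorphism. The following result uses the known description of Cousin complexes by dualizing complexes (see \cite{Di} and \cite{NS}). We need a truncated form, which we prove directly.

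\begin{prop}\label{les}
Let $0\to L\to Y\to N\to0$ be exact, with $\Ass N\subseteq\Ass Y$, and set
$$W=\coker\big(\Hom_R(N,K)\to\Hom_R(Y,K)\big).$$
Let $P\in\Spec\hR$ and $s\geq1$. Assume that $\depth\widehat Y_Q\geq\min\{2,c(Q)\}$ for all $Q\subseteq P$ with $c(Q)\leq s$. Then, after localization at $P$, there is an exact sequence
$$0\to\cH^0(W)\to\Delta^1(N)\to\Delta^1(Y)\to\cH^1(W)\to\cdots\to\cH^{s-1}(W)\to\Delta^s(N)\to\Delta^s(Y).$$
\end{prop}
\begin{proof}
We have $W\subseteq\Hom_R(L,K)\subseteq\Hom_R(L,D^0)$, so \ref{cousin} applies to $W$. Let $B$ be the complex with $B^{-1}=W$ and $B^i=\Hom_R(L,D^i)$ for $i\geq0$. Then $\hh^{-1}(B)=0$, and $\hh^i(B)=\Delta^i(L)$ for $i\geq1$. The exact sequence
$$0\to\Hom_R(N,D)\to\Hom_R(Y,D)\to\Hom_R(L,D)\to0$$
yields
$$0\to\hh^0(B)\to\Delta^1(N)\to\Delta^1(Y)\to\hh^1(B)\to\Delta^2(N)\to\cdots.$$
It therefore suffices to identify $B_P$ with the Cousin complex of $W_P$ in degrees at most $s$.

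Let $Q\subseteq P$ with $i:=c(Q)\leq s$. We claim that
\begin{equation}\tag{\ref{les}.1}
\hh^{i-1}(B)_Q=0=\hh^i(B)_Q.
\end{equation}
If $i=0$, this holds because $\Delta^1(N)_Q=0$. Let $i\geq1$. Since $\Ass\widehat N\subseteq\Ass\widehat Y$, we have $\depth\widehat N_Q\geq1$, and hence $\depth\widehat L_Q\geq\min\{2,i\}$. For $i=1$, local duality gives $\Delta^1(N)_Q=0=\Delta^1(L)_Q$. For $i\geq2$, it gives $\Delta^{i-1}(L)_Q=0=\Delta^i(L)_Q$. This proves the claim.

As $B^{i+1}_Q=0$, (\ref{les}.1) says that $(\coker(B^{i-2}\to B^{i-1}))_Q\to B^i_Q$ is bijective. Also, $B^i_P$ is the direct sum of the $B^i_Q$ over the primes $Q\subseteq P$ with $c(Q)=i$, and the projections are the localization maps. So in degrees at most $s$ the complex $B_P$ obeys the recursion that defines the Cousin complex.
\end{proof}

\begin{thm}\label{epi}
Let $Y$, $N$ and $W$ be as in Proposition \ref{les}, and assume that $Y$ satisfies $(V_n)$ on $X$. Then the following hold.
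\begin{enumerate}[\rm(i)]
\item $\Delta^j(N)_P\cong\cH^{j-1}(W)_P$ for $P\in\hX$ and $0<j<n$.
\item $\Att_R(\hh^{d-j}_\fm(N))\cap X=\Ass_R(\cH^{j-1}(W))\cap X$ for $0<j<n$.
\item $N$ satisfies $(V_n)$ on $X$ if and only if $W_P$ satisfies $(S_n)$ for all $P\in\hX$.
\end{enumerate}
\end{thm}
\begin{proof}
If $Q\in\hX$ and $c(Q)<n$, then $\Delta^j(Y)_Q=0$ for all $j>0$. By local duality, $\depth\widehat Y_Q\geq c(Q)$. Hence Proposition \ref{les} applies with $s=n-1$ at every $P\in\hX$, and it gives (i). Now (ii) follows from \ref{dual}, and (iii) from \ref{cousin}.
\end{proof}

One may replace $R$ by $R/\ann Y$ in Theorem \ref{epi}. The theorem thus applies in any codimension, and to any notion of linkage in which the linked module is a quotient of the linking module with no new associated primes. Horizontal linkage is the following case.

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{epi} to $0\to M^*\to F_0^*\to\lambda M\to0$. This is allowed because $\lambda M$ is a syzygy module. It remains to show that $W\cong KM$.

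The module $W$ is the image of $K\otimes_RF_0\to\Hom_R(M^*,K)$. So it is the image of the evaluation map $K\otimes_RM\to\Hom_R(M^*,K)$, whose kernel is $\Ext^1_R(\Tr M,K)$ by \cite[Proposition 2.6]{AB}. By Lemma \ref{spec}(i), this kernel embeds in $\Delta^1(\Tr M)$, so it has dimension less than $d$. On the other hand, $W$ has no nonzero submodule of dimension less than $d$. Hence $W\cong KM$.
\end{proof}

\begin{rmk}
Suppose that $\hR$ is equidimensional and satisfies $(S_2)$. Then Proposition \ref{les} applies for every $s$. With no vanishing hypothesis, we get the long exact sequence
$$0\to\cH^0(KM)\to\Delta^1(\lambda M)\to\Delta^1(R)^r\to\cH^1(KM)\to\Delta^2(\lambda M)\to\cdots,$$
where $r$ is the minimal number of generators of $M$. If $R$ is Cohen-Macaulay, it shows that $\hh^{d-j}_\fm(\lambda M)$ is the Matlis dual of $\cH^{j-1}(KM)$ for every $j\geq1$.
\end{rmk}

We now recover Sadeghi's theorem without its two global hypotheses.

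\begin{cor}\label{old}
Assume that $\Att_R(\hh^i_\fm(R))\cap X=\emptyset$ for all $i<d$. Then \eqref{star} holds for every horizontally linked module $M$ such that $M_\fp$ has finite Gorenstein dimension for all $\fp\in X$.
\end{cor}
\begin{proof}
Let $P\in\hX$ and $\fp=P\cap R$. By local duality, $\hR_P$ is Cohen-Macaulay of dimension $c(P)$, with canonical module $K_P$. The module $\widehat M_P$ has finite Gorenstein dimension, so it lies in the Auslander class of $K_P$ \cite[Theorem 1]{F}. Hence $\depth(K\otimes_RM)_P=\depth\widehat M_P$ by \cite[Lemma 2.11]{DS1}. This depth is positive when $c(P)>0$, since $M$ is a syzygy module. It follows that $KM$ and $K\otimes_RM$ agree on $\hX$.

The ring $R_\fp$ and the fibre $\hR_P/\fp\hR_P$ are Cohen-Macaulay. If $e$ is the dimension of the fibre, then
$$\depth(KM)_P=\depth M_\fp+e,\qquad c(P)=\depth R_\fp+e.$$
Each $\fp\in X$ lies under some $P$ with $e=0$. So $KM$ satisfies $(S_n)$ on $\hX$ if and only if $X\subseteq\tS_n(M)$, and Theorem A applies.
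\end{proof}

Under the hypotheses of \cite[Theorem 3.3]{Sa}, $\hR_P$ is Cohen-Macaulay of dimension $c(P)$ for all $P\in\hX$. That theorem is therefore a case of Corollary \ref{old}.

\section{Linkage and quasi-Gorenstein rings}
We say that \emph{Schenzel's criterion holds for $(X,n)$} if \eqref{star} holds for every horizontally linked module. Its \emph{direct half} is the implication from left to right, again for all such modules. In this section we regard $K$ as an $R$--module; it need not be finitely generated.

\begin{lem}\label{gor}
Let $P\in\Spec\hR$ and $\fp=P\cap R$. Assume that $\Delta^j(R)_P=0$ for $0<j<n$, and that $K_P$ is nonzero and flat over $R_\fp$. Then $R_\fq$ is Gorenstein for every $\fq\subseteq\fp$ with $\depth R_\fq\leq n$.
\end{lem}
\begin{proof}
By Nakayama's lemma, $K_P$ is faithfully flat over $R_\fp$, so $K_P\otimes_R\kappa(\fq)\neq0$. Choose a prime $Q\subseteq P$ over $\fq$ which is minimal in the support of this module. Then $K_Q$ is faithfully flat over $R_\fq$, and $K_Q/\fq K_Q$ has finite length over $\hR_Q$. Put $t=\depth R_\fq$. By \cite[Proposition 1.2.16]{BH}, we have $\depth K_Q=t\leq\depth\hR_Q$.

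As $t\leq n$, Lemma \ref{spec}(ii) gives $c(Q)\leq t$. Thus $\depth\hR_Q\geq c(Q)$, and so $\Delta^j(R)_Q=0$ for all $j>0$. Hence $D_Q$ is a finite resolution of $K_Q$ by injective $R_\fq$--modules. For large $i$ we get
$$\Ext^i_{R_\fq}(\kappa(\fq),R_\fq)\otimes_{R_\fq}K_Q\cong\Ext^i_{R_\fq}(\kappa(\fq),K_Q)=0.$$
By faithful flatness, $R_\fq$ is Gorenstein.
\end{proof}

We shall test the criterion on syzygies of the modules $R/\fp$. For $\fp=\fm$ and Cohen-Macaulay rings, such a test is used in \cite[Proposition 4.6]{Sa}.

\begin{lem}\label{test}
Let $P\in\Spec\hR$, $\fp=P\cap R$ and $s,t\geq1$. Assume that $\Ext^i_R(R/\fp,K)_P=0$ for $i<s$. Then there are maps
$$\Ext^j_R(\lambda\Omega^t(R/\fp),K)_P\longrightarrow\Tor^R_{t-j}(R/\fp,K)_P$$
which are bijective for $0<j<s$ and injective for $j=s$.
\end{lem}
\begin{proof}
Let $F$ be the minimal free resolution of $R/\fp$. Then $N=\lambda\Omega^t(R/\fp)$ is the image of $F_t^*\to F_{t+1}^*$. Let $G$ be the complex $F_0^*\to\cdots\to F_t^*$, placed in degrees $-t,\dots,0$, and let $Z$ be the kernel of the surjection $G\to N$.

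The cohomology modules of $Z$ are the $\Ext^i_R(R/\fp,R)$ for $0\leq i\leq t$. They lie in degrees at most $0$ and have finite length at $\fp$. So the assumption gives $\Ext^i_{R_\fp}(Z_\fp,K_P)=0$ for $i<s$. Consequently $\Ext^j_R(N,K)_P\to\hh^j(\Hom_R(G,K))_P$ is bijective for $j<s$ and injective for $j=s$. Finally, $\Hom_R(G,K)$ is the complex $F_t\otimes K\to\cdots\to F_0\otimes K$, starting in degree $0$. Its cohomology in degree $j>0$ is $\Tor^R_{t-j}(R/\fp,K)$.
\end{proof}

The next theorem makes no assumption on $R$.

\begin{thm}\label{main}
Schenzel's criterion holds for $(X,n)$ if and only if $R$ satisfies $(V_n)$ on $X$ and every $\fp\in X$ satisfies the following conditions.
\begin{enumerate}[\rm(a)]
\item If $c(\fp)\geq2$, then $\Tor_1^R(R/\fp,K)_\fp=0$.
\item If $c(\fp)\leq1$, then $\Ext^2_R(R/\fp,K)_\fp=0$.
\item If $\depth R_\fp\geq2$, then $K_\fp\neq\fp K_\fp$.
\end{enumerate}
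Moreover, the direct half alone implies that $R$ satisfies $(V_n)$ on $X$ and that {\rm(a)} holds.
\end{thm}
\begin{proof}
The modules in (a) and (b) are modules over $\hR\otimes_R\kappa(\fp)$. So they vanish if and only if they vanish at each prime $P$ over $\fp$. By the local criterion for flatness \cite[Theorem 22.3]{Ma}, the vanishing in (a) means that $K_P$ is flat over $R_\fp$ for every such $P$. By Nakayama's lemma, $K_\fp\neq\fp K_\fp$ means that $K_P\neq0$ for some such $P$.

\emph{Sufficiency.} Let $M$ be horizontally linked, and put
$$X'=\{\fp\in X\mid c(\fp)\geq2,\ K_\fp\neq\fp K_\fp\}.$$
By (c), the primes of $X\setminus X'$ have $\depth R_\fp\leq1$, and at such primes a syzygy module has depth at least $\depth R_\fp$. Hence $X\subseteq\tS_n(M)$ if and only if $X'\subseteq\tS_n(M)$. By (a), Lemma \ref{gor} and \ref{serre}, this is equivalent to
\begin{equation}\tag{\ref{main}.1}
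\Ext^j_R(\lambda M,R)_\fp=0\quad\text{for all }\fp\in X'\text{ and }0<j<n.
\end{equation}

Now let $P\in\hX$, $\fp=P\cap R$ and $0<j<n$. By Lemma \ref{spec}(i), $\Delta^j(\lambda M)_P\cong\Ext^j_R(\lambda M,K)_P$. If $c(\fp)\leq1$, then (b) applies to all $\fq\subseteq\fp$, so the second term of the minimal injective resolution of $K_\fp$ over $R_\fp$ is zero. That is, $K_\fp$ has injective dimension at most one, and $\Ext^j_R(\lambda M,K)_\fp\cong\Ext^{j+1}_R(\Tr M,K)_\fp=0$. If $c(\fp)\geq2$, then $K_P$ is zero or faithfully flat over $R_\fp$, and
$$\Delta^j(\lambda M)_P\cong\Ext^j_R(\lambda M,R)_\fp\otimes_{R_\fp}K_P.$$
Thus $\lambda M$ satisfies $(V_n)$ on $X$ if and only if (\ref{main}.1) holds.

\emph{Necessity.} In Steps 1--3 we assume only the direct half. For $t\geq n$, the stable part of $\Omega^tL$ is horizontally linked and satisfies $\tS_n$. Therefore
\begin{equation}\tag{\ref{main}.2}
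\lambda\Omega^tL\ \text{ satisfies $(V_n)$ on $X$, for every $L$ and every $t\geq n$.}
\end{equation}

\emph{Step 1. If $P\in\hX$, $\fp=P\cap R$ and $c(\fp)\geq2$, then $\Tor^R_i(R/\fp,K)_P=0$ for $i\geq n-1$.}

By Lemma \ref{spec}(ii) with $l=1$, we may take $s=2$ in Lemma \ref{test}. For $t\geq n$, Lemma \ref{spec}(i) and (\ref{main}.2) then give
$$\Tor^R_{t-1}(R/\fp,K)_P\cong\Ext^1_R(\lambda\Omega^t(R/\fp),K)_P\subseteq\Delta^1(\lambda\Omega^t(R/\fp))_P=0.$$

\emph{Step 2. $R$ satisfies $(V_n)$ on $X$.}

Suppose not. Let $j$ be the least positive integer such that $\Delta^j(R)$ is nonzero at some prime of $\hX$; then $j<n$ and $j\leq d$. Choose $P\in\hX\cap\Ass\Delta^j(R)$, and put $\fp=P\cap R$. Since $R$ is not regular, all terms of the minimal free resolution $(F,\partial)$ of $k$ are nonzero. Put $N_t=\lambda\Omega^tk$, the image of $\partial_{t+1}^*$. Then $N_t\neq0$.

Assume that $\fp\neq\fm$. The complex $F_\fp$ is split exact, so each $(N_t)_\fp$ is free. The maps $\partial_{n+1}$ and $\partial_{n+2}$ cannot both vanish at $\fp$, because $F_{n+1}\neq0$. Hence $\Delta^j(N_t)_P\neq0$ for $t=n$ or $t=n+1$, contrary to (\ref{main}.2).

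Assume that $\fp=\fm$ and $j=d$. Then $\depth R=0$ and $d\geq1$, so $k$ is horizontally linked. The module $M=\lambda k$ is free on the punctured spectrum, and hence satisfies $\tS_n$. But $\Delta^d(\lambda M)=\Delta^d(k)\neq0$, a contradiction.

Assume finally that $\fp=\fm$ and $j<d$. By Lemma \ref{spec}(ii) with $l=j$, we may take $s=j+1$ in Lemma \ref{test}. For $t\geq n+j$, Step 1 gives
$$\Ext^{j+1}_R(N_t,K)\subseteq\Tor^R_{t-j-1}(k,K)=0.$$
By Lemma \ref{spec}(i), $\Delta^j(N_t)$ maps onto $\Hom_R(N_t,\Delta^j(R))$. The latter is nonzero, since $N_t\neq0$ and $\fm\in\Ass_R\Delta^j(R)$. This again contradicts (\ref{main}.2).

\emph{Step 3. Condition {\rm(a)} holds.}

Let $P\in\hX$ and $\fp=P\cap R$, with $c(\fp)\geq2$ and $K_P\neq0$. By Step 2 and Lemma \ref{spec}(ii),
\begin{equation}\tag{\ref{main}.3}
\Ext^i_R(R/\fp,K)_P=0\quad\text{for }i<\min\{n+1,c(\fp)\}.
\end{equation}
If $c(\fp)\geq n$, take $s=t=n$ and $j=n-1$ in Lemma \ref{test}. This gives
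$$\Tor_1^R(R/\fp,K)_P\cong\Delta^{n-1}(\lambda\Omega^n(R/\fp))_P=0.$$

Let $c(\fp)<n$, and write $A=R_\fp$ and $\kappa=\kappa(\fp)$. By Step 1 and the local criterion, a high syzygy of $K_P$ over $\hR_P$ is flat over $A$. So $K_P$ has finite flat dimension over $A$, and
$$\RHom_A(\kappa,K_P)\simeq\RHom_A(\kappa,A)\otimes^{\mathbf L}_AK_P\simeq\RHom_A(\kappa,A)\otimes_\kappa(\kappa\otimes^{\mathbf L}_AK_P).$$
If $u$ is the largest integer with $\Tor^A_u(\kappa,K_P)\neq0$, it follows that $\Ext_A^{\depth A-u}(\kappa,K_P)\neq0$. By (\ref{main}.3), $\depth A-u\geq c(\fp)\geq\depth A$. Hence $u=0$.

From now on we assume the whole criterion.

\emph{Step 4. Condition {\rm(c)} holds.}

Suppose that $\fp\in X$, $\depth R_\fp\geq2$ and $K_\fp=\fp K_\fp$. Let $M$ be the stable part of the ideal $\fp$. It is horizontally linked and $\depth M_\fp=1$, so $X\nsubseteq\tS_n(M)$. We reach a contradiction by showing that $\lambda M$ satisfies $(V_n)$ on $X$.

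Let $Q\in\hX$, $\fq=Q\cap R$ and $0<j<n$. By Step 2, $\Delta^j(\lambda M)_Q\cong\Ext^j_R(\lambda M,K)_Q$. If $\fq\nsupseteq\fp$, this vanishes because $(\lambda M)_\fq$ is free. If $\fq\supseteq\fp$, then $c(\fq)\geq2$, and $K_Q$ is flat over $R_\fq$ by (a). It is not faithfully flat, because $K\otimes_R\kappa(\fp)=0$. So $K_Q=0$, and the module vanishes again.

\emph{Step 5. Condition {\rm(b)} holds.}

Let $\fp\in X$ with $c(\fp)\leq1$. It suffices to find a horizontally linked $M$ with $X\subseteq\tS_n(M)$ such that $(\lambda M)_\fp$ and $\fp R_\fp$ agree up to free summands. Indeed, we then have
$$\Ext^2_R(R/\fp,K)_\fp\cong\Ext^1_R(\lambda M,K)_\fp\subseteq\Delta^1(\lambda M)_\fp=0.$$

Suppose first that $\depth R_\fq\leq1$ for all $\fq\in X$ containing $\fp$. Then $M=\lambda\fp$ works: it is a syzygy module, and it is free at the primes not containing $\fp$.

Otherwise, some $\fq\in X$ containing $\fp$ has $\depth R_\fq\geq2$. By (a), (c) and Lemma \ref{gor}, $R_\fp$ is Gorenstein. Over this ring the syzygy module $\lambda(\fp R_\fp)$ is maximal Cohen-Macaulay, as $\dim R_\fp\leq1$. So, up to free summands, it is the $n$th syzygy of $L_\fp$ for some $L$. The stable part $M$ of $\Omega^nL$ then works, because $\lambda^2(\fp R_\fp)$ and $\fp R_\fp$ agree up to free summands.
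\end{proof}

If $R$ is Cohen-Macaulay of dimension at most one, both sides of \eqref{star} always hold. In higher dimension we obtain the following.

\begin{cor}\label{global}
Let $R$ be any local ring of dimension $d\geq2$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Schenzel's criterion holds for $(\Spec R,n)$.
\item Its direct half holds.
\item $R$ is quasi-Gorenstein and satisfies $(V_n)$.
\item $\hR$ is quasi-Gorenstein and satisfies $(S_{n+1})$.
\end{enumerate}
If $d\leq2n$, these conditions hold if and only if $R$ is Gorenstein.
\end{cor}
\begin{proof}
Clearly (i) implies (ii), and (iii) is equivalent to (iv) by \ref{qg}. Assume (ii). By Theorem \ref{main}, $R$ satisfies $(V_n)$ and $\Tor_1^R(k,K)=0$. So $K$ is free over $\hR$, and (iii) holds.

Assume (iii). Then $K\cong\hR$ is faithfully flat over $R$, which gives conditions (a) and (c) of Theorem \ref{main}. If $c(\fp)\leq1$, then $R_\fp$ is Gorenstein of dimension at most one, by Lemma \ref{gor} with $P=\fm\hR$. Hence $\Ext^2_R(R/\fp,R)_\fp\otimes_RK=0$, which gives (b).

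Finally, by (iii) and (iv), $\hh^i_\fm(R)$ vanishes for every $i<d$ with $i\leq n$ or $i>d-n$. When $d\leq2n$ this covers all $i<d$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $c(\fp)=\hgt\fp$, $c(P)=\hgt P$ and $\Supp K=\Spec\hR$.

Assume the criterion; we use only its direct half. Let $\fp\in X$ have height $h$, and let $P$ be a minimal prime of $\fp\hR$, so that $c(P)=h$. By Theorem \ref{main}, $\Delta^j(R)_P=0$ for $0<j<n$. If $h\leq1$, it follows that $\hR_P$, and hence $R_\fp$, is Cohen-Macaulay.

Let $h\geq2$. Then $K_P$ is nonzero and flat over $R_\fp$, so $R_\fp$ satisfies $(S_{n+1})$ by Lemma \ref{gor}. The module
$$\hh^h_{\fp}(R_\fp)\otimes_{R_\fp}\hR_P\cong\hh^h_P(\hR_P)\cong\Hom_{\hR_P}(K_P,\E_{\hR}(\hR/P))$$
is injective over $R_\fp$, because $K_P$ is flat. By faithful flatness of $\hR_P$, we get $\Ext^1_{R_\fp}(\kappa(\fp),\hh^h_\fp(R_\fp))=0$. So the Artinian module $\hh^h_\fp(R_\fp)$ is injective, and $R_\fp$ is quasi-Gorenstein by \ref{qg}.

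For the converse we use a theorem of Nhan and Quy \cite[Theorem 1.1]{NQ}. Over a homomorphic image of a Cohen-Macaulay local ring, it states that
$$\Att_{R_\fp}(\hh^{i-\dim R/\fp}_{\fp}(N_\fp))=\{\fq R_\fp\mid\fq\in\Att_R(\hh^i_\fm(N)),\ \fq\subseteq\fp\}.$$
Since $d-\dim R/\fp=\dim R_\fp$, a module $N$ satisfies $(V_n)$ on $X$ if and only if $N_\fp$ satisfies $(V_n)$ over $R_\fp$ for all $\fp\in X$.

Let $\fp\in X$. By \ref{qg}, Corollary \ref{global} and the remark preceding it, $R_\fp$ satisfies $(V_n)$ and the criterion holds for $(\Spec R_\fp,n)$. Free summands therefore affect neither side of the criterion over $R_\fp$. So, for $M$ horizontally linked, $M_\fp$ satisfies $\tS_n$ if and only if $(\lambda M)_\fp$ satisfies $(V_n)$. This proves \eqref{star}.
\end{proof}

In particular, over a Cohen-Macaulay ring the criterion holds for $(X,n)$ if and only if $R_\fp$ is Gorenstein for every $\fp\in X$ of height at least two. We do not characterize the rings for which only the implication from right to left in \eqref{star} holds.

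\begin{eg}\label{segre}
Segre products are a known source of quasi-Gorenstein rings (see \cite{TT}). Let $d\geq2n+1$, and put
$$A_e=\mathbb C[x_0,\dots,x_e]/(x_0^{e+1}+\cdots+x_e^{e+1}).$$
This ring is Gorenstein of dimension $e$ with $a$-invariant zero. Let $R$ be the Segre product of $A_{n+1}$ and $A_{d-n}$, localized at its irrelevant ideal. By \cite[Theorems 4.1.5 and 4.3.1]{GW}, $R$ is a quasi-Gorenstein normal domain of dimension $d$, and $\hh^i_\fm(R)\neq0$ exactly for $i\in\{n+1,d-n,d\}$.

Thus $R$ is not Cohen-Macaulay, yet Schenzel's criterion holds for $(\Spec R,n)$. So the bound $d\leq2n$ in Corollary \ref{global} is sharp.

The direct half fails for $(\Spec R,n+1)$. Since $R$ satisfies $(S_{n+1})$, there is a horizontally linked $M$ such that $KM=\widehat M$ satisfies $(S_{n+1})$ while $\lambda M$ does not satisfy $(V_{n+1})$. Hence Theorem A becomes false if the lowest index $i$ is omitted from its hypothesis.
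\end{eg}

\section{Linkage of ideals by regular sequences}
We now show that ideals suffice to detect the quasi-Gorenstein property. We need two lemmas.

\begin{lem}\label{cut}
Let $x\in\fm$ be a regular element and $\overline R=R/(x)$.
\begin{enumerate}[\rm(i)]
\item If $R$ satisfies $(V_{n+1})$, then $\overline R$ satisfies $(V_n)$. If $\overline R$ satisfies $(V_n)$, then so does $R$.
\item If $R$ satisfies $(V_2)$, then $x$ is $K$--regular and $K/xK$ is the canonical module of the completion of $\overline R$. In this case $R$ is quasi-Gorenstein if and only if $\overline R$ is.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\overline\Delta^j$ for the Matlis dual of $\hh^{d-1-j}_\fm(\overline R)$. Both statements follow from Nakayama's lemma and the exact sequence
\[0\to K\overset{x}{\to}K\to\overline\Delta^0\to\Delta^1(R)\overset{x}{\to}\Delta^1(R)\to\overline\Delta^1\to\Delta^2(R)\overset{x}{\to}\cdots.\qedhere\]
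\end{proof}

The second lemma is a form of Bourbaki's theorem (compare \cite{Br}). We include the standard argument, since $R$ need not be normal or even reduced.

\begin{lem}\label{bourbaki}
Assume that $R$ is not regular and $\depth R\geq2$. Let $M=\Omega^tk$ with $t\geq2$. Then there is an exact sequence $0\to R^{r-1}\to M\to I\to0$, where $r$ is the rank of $M$ and $I$ is either $R$ or an ideal of grade at least two.
\end{lem}
\begin{proof}
The module $M$ is locally free of constant rank $r\geq1$ on the punctured spectrum, which contains $T=\{\fp\mid\depth R_\fp\leq1\}$. A regular element $a$ lies in only finitely many primes of $T$, since these are associated to $R/(a)$.

Let $L$ be free of rank at least two at each $\fp\in T$. We claim that some element of $L$ is nonzero in $L\otimes\kappa(\fp)$ for all $\fp\in T$. Conditions at finitely many primes can be met one prime at a time: start with the largest primes, and make each correction with a coefficient that lies in the earlier primes but not in the current one.

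In this way, choose $x\in L$ nonzero at the associated primes of $R$. The ideal $\{f(x)\mid f\in L^*\}$ contains a regular element, so $x$ vanishes at only finitely many primes of $T$. Choose $y\in L$ nonzero at those primes and independent of $x$ at the associated primes. The same argument, applied to $x\wedge y$, shows that $x$ and $y$ are independent at all but finitely many primes of $T$. At the exceptional primes they do not both vanish. So a suitable $x+ay$ proves the claim.

Applying the claim $r-1$ times, we obtain a map $R^{r-1}\to M$ which is split injective on an open subset $U\supseteq T$ of the punctured spectrum. In particular it is injective. Let $N$ be its cokernel. On $U$, the module $N$ is the determinant of $M$. This line bundle is trivial, because the resolution of $k$ is exact on $U$. For $\fp\notin U$ we have $\depth R_\fp\geq2$ and $\depth M_\fp\geq2$, so $\depth N_\fp\geq1$. Hence $N$ embeds in $\Gamma(U,\mathcal O_U)=R$, and its image $I$ lies in no prime of $U$.
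\end{proof}

\begin{thm}\label{ideals}
Let $R$ be any local ring and let $2\leq g\leq\min\{\depth R,d-2\}$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For all ideals $I,J$ linked by a regular sequence $\alpha$ of length $g$, the $R/(\alpha)$--module $R/I$ satisfies $\tS_n$ if and only if $\hh^i_\fm(R/J)=0$ for $d-g-n<i<d-g$.
\item The ``only if'' part of {\rm(i)} holds for all such $I,J,\alpha$.
\item For every regular sequence $\alpha$ of length $g$, the ring $R/(\alpha)$ is quasi-Gorenstein and satisfies $(V_n)$.
\end{enumerate}
If $R$ is a homomorphic image of a Cohen-Macaulay ring, they are also equivalent to:
\begin{enumerate}[\rm(i)]
\item[\rm(iv)] $R$ is quasi-Gorenstein and satisfies $(S_{n+g+1})$.
\end{enumerate}
\end{thm}
\begin{proof}
(iii)$\Rightarrow$(i) is Corollary \ref{global} for $R/(\alpha)$, and (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Let $x=x_1,\dots,x_g$ be a regular sequence. The ideal $(x)$ is linked to itself by $\alpha=x_1^2,x_2,\dots,x_g$, and $R/(x)$ satisfies $\tS_n$ over $R/(\alpha)$. So the ring $R/(x)$ satisfies $(V_n)$. By Lemma \ref{cut}, every quotient of $R$ by a regular sequence of length at most $g$ satisfies $(V_n)$, and either all of these rings are quasi-Gorenstein or none is. Condition (ii) passes to $R/(x_3,\dots,x_g)$, with $2$ in place of $g$. We may thus assume that $g=2$, and by \ref{qg} it suffices to show that $\pd_{\hR}K<\infty$.

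For a regular sequence $\alpha$ of length two, Lemma \ref{cut} shows that $\alpha$ is $K$--regular and that $K/\alpha K$ is the canonical module of $\hR/(\alpha)$. As $d-2\geq2$, Lemma \ref{spec}(ii) gives $\depth K/\alpha K\geq2$. So $\depth K\geq4$.

Suppose that $\pd_{\hR}K=\infty$. Put $t=d+2$ and $M=\Omega^tk$, and take the sequence $0\to R^{r-1}\to M\to I\to0$ of Lemma \ref{bourbaki}. For $\fp\neq\fm$, the ideal $I_\fp$ is either $R_\fp$ or perfect of grade two. Hence, for $P\neq\fm\hR$ and $i>0$,
$$\Tor^R_i(R/I,K)_P\cong\Ext_R^{2-i}(\Ext^2_R(R/I,R),K)_P=0,$$
where the vanishing comes from Lemma \ref{spec}(ii) with $l=1$. Therefore the complex
\begin{equation}\tag{\ref{ideals}.1}
0\to K^{r-1}\to K\otimes_RM\to K\to K/IK\to0
\end{equation}
is exact on the punctured spectrum of $\hR$. Since $\depth K\geq3$, we get an embedding
$$\hh^2_\fm(K\otimes_RM)\hookrightarrow\hh^2_\fm(IK)\cong\hh^1_\fm(K/IK).$$

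Let $F$ be the minimal free resolution of $k$, and let $B_i\subseteq Z_i$ be the boundaries and cycles in $K\otimes_RF_i$. The modules $Z_i/B_i$, and the kernel of $K\otimes_RM\twoheadrightarrow B_{t-1}$, have finite length. Also $\depth Z_i\geq2$. So
$$\hh^2_\fm(K\otimes_RM)\cong\hh^2_\fm(Z_{t-1})\cong\hh^1_\fm(B_{t-2})\cong\Tor^R_{t-2}(k,K)\neq0.$$
We conclude that
\begin{equation}\tag{\ref{ideals}.2}
\hh^1_\fm(K/IK)\neq0.
\end{equation}
In particular, $I$ lies in some nonmaximal prime.

Choose a regular sequence $\alpha$ of length two in $\fm I$. Put $\overline R=R/(\alpha)$, $J=(\alpha):I$ and $I'=(\alpha):J$. For $\fp\neq\fm$, the module $(J/(\alpha))_\fp\cong\Ext^2_R(R/I,R)_\fp$ has annihilator $I_\fp$, by perfection. So $I'_\fp=I_\fp$. Thus $I'$ and $J$ are proper ideals linked by $\alpha$, and $I'/I$ has finite length.

We claim that $\depth(R/I')_\fp\geq\depth R_\fp-2$ for every $\fp$. For $\fp\neq\fm$ this is the Auslander--Buchsbaum formula. For $\fp=\fm$ we may assume that $\depth R\geq3$. As $\depth M\geq\depth R$, we have $\depth R/I\geq\depth R-2>0$. Hence $I'=I$, and the claim follows.

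So $R/I'$ satisfies $\tS_n$ over $\overline R$, and by (ii), $R/J$ satisfies $(V_n)$ over $\overline R$. Let $W$ be the quotient of $K/I'K$ by its largest submodule of dimension less than $d-2$. Theorem A, applied to $\overline R$, shows that $W$ satisfies $(S_n)$. In particular $\depth W\geq2$.

On the other hand, let $P\neq\fm\hR$ contain $\alpha$. Then (\ref{ideals}.1) gives
$$\depth(K/IK)_P\geq\depth K_P-2=\depth(K/\alpha K)_P,$$
which is positive if $\dim\hR/P<d-2$. So the kernel of $K/IK\twoheadrightarrow W$ has finite length. By (\ref{ideals}.2), $\hh^1_\fm(W)\neq0$, a contradiction.

(iii)$\Rightarrow$(iv). By Lemma \ref{cut}, $R/(\beta)$ is quasi-Gorenstein for every regular sequence $\beta$ of length at most $g$, including the empty one. Let $\fp$ be a prime with $\depth R_\fp\leq n+g$. We must show that $R_\fp$ is Cohen-Macaulay. Suppose that $\fp$ contains a regular sequence $\alpha$ of length $g$. Then $(R/(\alpha))_\fp$ has depth at most $n$ and satisfies $(S_{n+1})$ by \ref{qg}, so it is Cohen-Macaulay, and so is $R_\fp$. Otherwise, let $\beta$ be a maximal regular sequence in $\fp$. Since $R/(\beta)$ has no embedded primes, $\fp$ is minimal over $(\beta)$, and again $R_\fp$ is Cohen-Macaulay.

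(iv)$\Rightarrow$(iii). By \ref{qg}, $R$ satisfies $(V_{n+g})$. Apply Lemma \ref{cut} $g$ times.
\end{proof}

Theorem C is the equivalence of (i) and (iv).

\begin{rmk}
Let $R$ be Cohen-Macaulay and take $n=d$. Theorem \ref{ideals} then gives a converse of the Peskine--Szpiro theorem in each height $g$ with $2\leq g\leq d-2$: if links of height $g$ preserve the Cohen-Macaulay property, then $R$ is Gorenstein. We claim no priority for this special case; compare \cite{U}.

The bounds on $g$ are needed. If $g\geq d-1$, all linked ideals of height $g$ are Cohen-Macaulay. As for $g=1$, Heitmann \cite{He} showed that every complete local ring which contains a field and has depth at least two is the completion of a factorial local ring. So there are factorial Cohen-Macaulay rings of any dimension $d\geq3$ which are not Gorenstein. In such a ring, ideals linked by one element are principal, so (i) holds with $g=1$ while (iii) fails.
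\end{rmk}

\end{document}
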